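# A short proof of sharp pathwise nonuniqueness for additive SDEs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hess-Childs and Rowan constructed planar drifts in $L^\infty_tC^{-\rho}_x\cap L^1_tC^0_x$, $0<\rho<1/2$, for which the Brownian SDE has a unique weak solution but pathwise uniqueness fails instantly and almost surely. We give a short, self-contained proof. Our drift is built from Gaussian plane waves, so a negative moment of the distance between two particles obeys a linear recursion. The resulting bound survives weak limits and directly gives two solutions that differ almost surely. Weak uniqueness follows by shifting one Gaussian variable per scale. The proof covers all $0<\rho<1$, and it also gives their results for Hölder and fractional Brownian noise.

## 1. Introduction

Let $\mathcal C=C([0,1];\mathbb R^2)$, with the supremum norm. We study

$$X_t=y+\int_0^t u(s,X_s)\,ds+W_t-W_0,\qquad 0\le t\le 1. \tag{1}$$

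We use the definitions of [HR]. For a fixed path $W$, a *Carathéodory solution* is a path $X\in\mathcal C$ satisfying (1). A *weak solution* is a random pair $(X,W)$ such that $W$ has the prescribed law, (1) holds almost surely, and for each $t$ the paths $X|_{[0,t]}$ and $W$ are conditionally independent given $W|_{[0,t]}$. For Brownian noise, the last condition says that the increments of $W$ after time $t$ are independent of $(X,W)|_{[0,t]}$.

For $0\le s<1$, $\|\cdot\|_{C^s}$ is the usual Hölder norm. For $s<0$ it is defined recursively by $\|f\|_{C^s}=\inf\{\|g\|_{C^{s+1}}:\nabla\cdot g=f\}$.

**Theorem 1.** *Let $0<\rho<1$. There is a random divergence-free field $u:[0,1]\times\mathbb R^2\to\mathbb R^2$, every realization of which is smooth for $t>0$, lies in $L^1([0,1];C^0)$, and satisfies $\sup_t\|u(t,\cdot)\|_{C^{-\rho}}\le2$. For an independent standard Brownian motion $W$ and every $y\in\mathbb R^2$, the following hold.*

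*(a) Almost surely in $(u,W)$, equation (1) has two Carathéodory solutions that differ at every $t\in(0,1]$.*

*(b) For almost every $u$ there is a triple $(X,\tilde X,W)$ such that $(X,W)$ and $(\tilde X,W)$ are weak solutions and, almost surely, $X_t\ne\tilde X_t$ for every $t\in(0,1]$.*

*(c) For every $u$, all weak solutions $(X,W)$ have the same law.*

In particular, for almost every $u$ there is no strong solution. For $\rho<1/2$, Theorem 1 contains every assertion of the main theorem of Hess-Childs and Rowan [HR, Theorem 1.3].

### Previous work

For bounded drifts, pathwise uniqueness is due to Zvonkin [Z] and Veretennikov [V]. Almost sure uniqueness of Carathéodory solutions is due to Davie [D]. The theorem of [HR] shows that these results are sharp on the Hölder scale, and the proof in [HR] is the only one I know of.

Colombo, Hess-Childs and Rowan [CHR] adapt that construction to noiseless ODEs with finite-range random fields. Luo and Zhao [LZ] use Lyapunov exponents and random SRB theory to obtain weak uniqueness without strong existence. Their drift lies in a different class, $L^\infty_tL^d_x$, and their solution starts at the origin.

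### What is new

The contribution is the proof. It replaces each main step of [HR, Sections 4–6 and Appendix A].

| Step | In [HR] | Here |
|---|---|---|
| One scale | Moment computations and the Berry–Esseen theorem | The displacement is exactly Gaussian, given the wave vector |
| All scales | Alternating directions, anisotropic rescaling, summable failure probabilities | One linear recursion for a negative moment |
| Distinct solutions | Four nested limits and compactness, giving probability $1-\gamma$ | Fatou's lemma and compactness, giving probability $1$ |
| Upgrade to probability $1$ | Weak uniqueness, a bound on conditional atoms, a measurable off-diagonal coupling | Not needed |
| Weak uniqueness | Quoted from the PDE theory of [FIR] | Proved directly in Section 5 |

Only textbook facts are used. The statement also improves slightly: $\rho$ ranges over $(0,1)$, and one coupling in (b) works on all intervals $[0,\varepsilon]$ at once. Section 6 deduces [HR, Theorem 1.9 and Corollaries 1.10 and 1.11].

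The design of the field comes from [HR]. Random shears act one scale at a time, and are refreshed so often that the noise barely moves between refreshments. The idea of passing to the limit in two nearby solutions is also theirs. Gaussian coefficients are suggested by Kraichnan's model [K]. Negative powers of the distance are standard Lyapunov functions for two-point motions of smooth random flows; see [BS] and, for random shears, [CIS, Proposition 9.1].

## 2. The field

Fix $\alpha\in\mathbb R$ and $\theta\ge0$ with $\alpha+\theta<1$. **For Theorem 1, take $\alpha=-\rho$ and $\theta=\rho$.** Other values are needed only for Section 6. For $n\ge1$ put

$$a_n=\frac{2^{-\alpha n}}{6n},\qquad \tau_n=\frac{2^{-\theta n}}{2n^2},\qquad N_n=\Big\lceil \frac{4^{(1-\alpha-\theta)n}}{n^8}\Big\rceil,\qquad h_n=\frac{\tau_n}{N_n}.$$

Let $t_n=\sum_{j>n}\tau_j$, so that $t_0<1$ and $t_n\downarrow0$. *Stage $n$* is the interval $I_n=[t_n,t_{n-1}]$. It has length $\tau_n$ and is divided into $N_n$ cells of length $h_n$. The parameters satisfy

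$$K_n:=2^na_nh_n\sqrt{N_n}\sim \frac n{12}\to\infty,\qquad h_n\le n^6\,2^{-(2-2\alpha-\theta)n}. \tag{2}$$

Call $w\in\mathcal C$ *admissible* if, for all large $n$,

$$|w_t-w_s|\le2^{-n-1}\quad\text{whenever }|t-s|\le h_n. \tag{3}$$

By (2), every $\beta$-Hölder path with $\beta>1/(2-2\alpha-\theta)$ is admissible. For Theorem 1 this threshold is $1/(2+\rho)<1/2$, so Brownian paths are almost surely admissible.

Under a probability $\mathbf P$, with expectation $\mathbf E$, take the following independent variables:

- $k_n$, uniform on the annulus $\{k\in\mathbb R^2:2^n\le|k|\le2^{n+1}\}$;
- $\xi_{n,j}\in\mathbb C$ for $0\le j<N_n$, with independent $N(0,1)$ real and imaginary parts.

Let $v_n=k_n^\perp/|k_n|$. Fix $\phi\in C_c^\infty((0,1))$ with $0\le\phi\le2$ and $\int\phi=1$. Define

$$f_n(t)=a_n\sum_{j=0}^{N_n-1}\xi_{n,j}\,\phi\Big(\frac{t-t_n}{h_n}-j\Big),\qquad u(t,x)=\sum_{n\ge1}\operatorname{Re}\big(f_n(t)e^{ik_n\cdot x}\big)\,v_n.$$

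The function $f_n$ is supported inside $I_n$. Thus $u$ is smooth for $t>0$, and it is divergence-free because $k_n\cdot v_n=0$.

**Sure bounds.** Let $\Omega_0$ be the event that $|\xi_{n,j}|\le n$ for all $n$ and $j$. Since $N_n$ grows only exponentially,

$$p:=\mathbf P(\Omega_0)=\prod_{n\ge1}\big(1-e^{-n^2/2}\big)^{N_n}>0.$$

The random field in our theorems is $u$ on the probability space $\Omega_0$, with the measure $\mathbb U=\mathbf P(\,\cdot\mid\Omega_0)$. We compute under $\mathbf P$ and transfer the bounds using $\mathbb U\le\mathbf P/p$.

For a constant tensor $A$, $|k|\ge1$ and $s<1$, we have

$$\|A\cos(k\cdot x+b)\|_{C^s}\le3|A|\,|k|^s.$$

For $s\ge0$ this follows from $\min(2,r)\le2r^s$. For $s<0$ it follows by induction, because the wave is the divergence of $|k|^{-2}(A\otimes k)\sin(k\cdot x+b)$.

On $\Omega_0$ we have $|f_n|\le2^{-\alpha n}/3$. Since $|k_n|^\alpha\le2\cdot2^{\alpha n}$, it follows that

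$$\sup_t\|u(t,\cdot)\|_{C^\alpha}\le2,\qquad \int_0^1\|u(t,\cdot)\|_\infty\,dt\le\sum_{n\ge1}\frac{2^{-(\alpha+\theta)n}}{6n^2}. \tag{4}$$

The sum is finite when $\alpha+\theta\ge0$. This gives the sure bounds in Theorem 1.

**The flow.** Fix a noise path $w\in\mathcal C$. On each interval $[s,1]$ with $s>0$, the path $X-w$ solves an ODE with a globally Lipschitz right-hand side. Uniqueness forward and backward in time, and continuity at $0$, give:

$$\text{two distinct solutions of (1) differ at every }t\in(0,1]. \tag{5}$$

For $m\ge n$, let $\Phi_{m,n}$ be the solution map from time $t_m$ to time $t_n$. It is a bijection of $\mathbb R^2$. During stage $n$ the drift is orthogonal to $k_n$, so $k_n\cdot(X_t-w_t)$ is constant. Therefore

$$X_{t_{n-1}}=X_{t_n}+w_{t_{n-1}}-w_{t_n}+\operatorname{Re}\big(Z_ne^{ik_n\cdot X_{t_n}}\big)v_n,\qquad Z_n:=\int_{I_n}f_n(t)\,e^{ik_n\cdot(w_t-w_{t_n})}\,dt. \tag{6}$$

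## 3. The negative moment

**Lemma 2.** *For each admissible $w$ there is an integer $n_0(w)$, Borel in $w$, such that for all $m\ge n\ge n_0(w)$ and $x\ne\tilde x$,*

$$\mathbf E\,|\Phi_{m,n}(x)-\Phi_{m,n}(\tilde x)|^{-1/2}\le2^n\big(3+2^{-m}|x-\tilde x|^{-1/2}\big).$$

*Proof.* First consider a single stage $n$ for which (3) holds. Start two particles at deterministic points $x\neq\tilde x$ at time $t_n$. Let $D=x-\tilde x$, and let $D'$ be their difference at time $t_{n-1}$. By (6),

$$v_n\cdot D'=v_n\cdot D+\operatorname{Re}(zZ_n),\qquad z=e^{ik_n\cdot x}-e^{ik_n\cdot\tilde x},\qquad |z|=2|\sin(k_n\cdot D/2)|.$$

Condition on $k_n$. Then $Z_n=\sum_jc_j\xi_{n,j}$, with deterministic coefficients

$$c_j=a_n\int\phi\Big(\frac{t-t_n}{h_n}-j\Big)e^{ik_n\cdot(w_t-w_{t_n})}\,dt.$$

By (3), the phase in this integral stays within $1$ of its value at the start of the cell. Hence $|c_j|\ge a_nh_n\cos1\ge a_nh_n/2$. So $v_n\cdot D'$ is Gaussian, with standard deviation

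$$\sigma=|z|\Big(\sum_j|c_j|^2\Big)^{1/2}\ge2^{-n}K_n\,|\sin(k_n\cdot D/2)|.$$

Its density is at most $1/(2\sigma)$, whatever its mean. Since $|D'|\ge|v_n\cdot D'|$,

$$\mathbf E\big[|D'|^{-1/2}\,\big|\,k_n\big]\le\sigma^{-1/2}+\frac1{2\sigma}\int_{-\sigma}^{\sigma}|r|^{-1/2}\,dr=3\sigma^{-1/2}.$$

Now average over $k_n$. Put $L=2^n|D|$. The annulus $\{1\le|k|\le2\}$ has area $3\pi$ and meets each line in length at most $4$. So $k_n\cdot D/2$ takes values in $[-L,L]$ and has density at most $8/(3\pi L)\le1/L$. The function $|\sin r|^{-1/2}$ is periodic, locally integrable, and $O(r^{-1/2})$ as $r\downarrow0$. Hence, for an absolute constant $C$,

$$\mathbf E\,|\sin(k_n\cdot D/2)|^{-1/2}\le\frac2L\int_0^L|\sin r|^{-1/2}\,dr\le C\big(1+L^{-1/2}\big).$$

Combining the last three displays gives

$$\mathbf E\,|D'|^{-1/2}\le3CK_n^{-1/2}\big(2^{n/2}+|D|^{-1/2}\big). \tag{7}$$

Let $n_0(w)\ge 0$ be the least integer such that every $n>n_0(w)$ satisfies both (3) and $3CK_n^{-1/2}\le1/2$. It is finite by (2), and it is Borel in $w$.

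Let $M_n$ be the expectation in the lemma, with $m$ fixed. The positions at time $t_n$ depend only on stages $n+1,\dots,m$, so they are independent of the variables of stage $n$. For $n_0<n\le m$, (7) therefore gives $M_{n-1}\le\frac12(2^{n/2}+M_n)$. Equivalently,

$$2^{-(n-1)}M_{n-1}\le2^{-n}M_n+2^{-n/2}.$$

Sum these inequalities, using $M_m=|x-\tilde x|^{-1/2}$ and $\sum_{n\ge1}2^{-n/2}<3$. ∎

## 4. Two solutions: proof of (a) and (b)

This section uses only that $\alpha+\theta\ge0$ and that $W$ is independent of $u$ with almost surely admissible paths. We write $E$ for expectation with $u$ fixed.

Let $X^m$ and $\tilde X^m$ solve (1) with the drift $\mathbf 1_{\{t\ge t_m\}}u$, starting from $y$ and $y+(4^{-m},0)$ respectively. This drift is Lipschitz in space, so both are adapted functions of $W$. Put

$$S_m=2^{-n_0(W)}\,\|X^m-\tilde X^m\|_\infty^{-1/2}.$$

Fix an admissible noise path. At time $t_m$ the two positions do not depend on $u$ and are $4^{-m}$ apart. If $m\ge n_0$, Lemma 2 with $n=n_0$ gives $\mathbf ES_m\le4$. If $m<n_0$, then $S_m\le2^{m-n_0}\le1$. Integrating over the noise, we obtain

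$$\int E[S_m]\,d\mathbb U\le4/p\qquad\text{for all }m. \tag{8}$$

Next fix a realization of $u$ on $\Omega_0$. The paths $X^m-W+W_0$ and $\tilde X^m-W+W_0$ always lie in

$$\Big\{Y\in\mathcal C:\ |Y_0-y|\le1,\ \ |Y_t-Y_s|\le\int_s^t\|u(r,\cdot)\|_\infty\,dr\ \text{ for }s\le t\Big\}.$$

This set is compact, by (4) and the Arzelà–Ascoli theorem. So the sequence $(X^m,\tilde X^m,W)$ is relatively compact for each noise path, and its laws are tight. The defect

$$(x,w)\mapsto\sup_t\Big|x_t-y-\int_0^tu(s,x_s)\,ds-w_t+w_0\Big|$$

is continuous on $\mathcal C^2$, by dominated convergence. At $(X^m,W)$ and at $(\tilde X^m,W)$ it is at most $4^{-m}+\int_0^{t_m}\|u(s,\cdot)\|_\infty\,ds$, which tends to $0$. Hence every subsequential limit, pathwise or in law, consists of two solutions of (1) and their common noise.

**Proof of (a).** By (8) and Fatou's lemma, $\liminf_mS_m<\infty$ for almost every $(u,W)$. For such a pair, $\|X^m-\tilde X^m\|_\infty$ stays bounded away from zero along a subsequence. A further subsequence converges to two distinct solutions. By (5), they differ at every positive time. ∎

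**Proof of (b).** By (8) and Fatou's lemma, $\liminf_mE[S_m]<\infty$ for almost every $u$. Fix such a $u$. By Prokhorov's theorem there is a subsequence along which $E[S_m]\le B<\infty$ and $(X^m,\tilde X^m,W)$ converges in law to a triple $(X,\tilde X,W)$. Along it,

$$E\big[F(X^m,\tilde X^m)\,g(W)\big]\to E\big[F(X,\tilde X)\,g(W)\big] \tag{9}$$

for every bounded continuous $F$ and every bounded *Borel* $g$. Indeed, (9) holds for bounded continuous $g$. Such functions are dense in $L^1$ of the law of $W$, and that law does not depend on $m$. (This is the usual stable convergence argument; see [JM].) We apply (9) twice.

First, let $F$ depend only on the paths up to time $t$. Let $g(W)=\psi(W)-E[\psi(W)\mid W|_{[0,t]}]$, where $\psi$ is bounded and Borel. The left side of (9) vanishes by adaptedness, so the right side vanishes too. This says that $(X,\tilde X)|_{[0,t]}$ and $W$ are conditionally independent given $W|_{[0,t]}$. Hence $(X,W)$ and $(\tilde X,W)$ are weak solutions.

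Second, take $F(x,\tilde x)=\min(R,\|x-\tilde x\|_\infty^{-1/2})$ and $g=2^{-n_0}$. Letting $R\to\infty$ gives

$$E\big[2^{-n_0(W)}\|X-\tilde X\|_\infty^{-1/2}\big]\le B.$$

So $X\ne\tilde X$ almost surely. By (5), they differ at every positive time. ∎

## 5. Weak uniqueness: proof of (c)

The displacement due to the drift in stage $n$ is parallel to $v_n$, but it does not depend on the noise in that direction during the stage. That component of the noise can therefore absorb it.

Fix a realization of $u$ on $\Omega_0$, with $\alpha=-\rho$. Let $(X,W)$ be any weak solution with Brownian noise. Write $d_{\rm TV}$ for the total variation distance between the laws of two random variables. Since $|f_n|\le2^{\rho n}/3$ and $|k_n|\ge2^n$,

$$E|Z_n|^2=\iint_{I_n^2}f_n(s)\overline{f_n(t)}\,e^{-|k_n|^2|t-s|/2}\,ds\,dt\le\frac{4\tau_n\|f_n\|_\infty^2}{|k_n|^2}\le4^{-(1-\rho)n}\tau_n. \tag{10}$$

Fix $m$. For $n\ge m$ put $Y_n=X_{t_n}+W_{t_m}-W_{t_n}$. Then $Y_m=X_{t_m}$, and $Y_n\to y+W_{t_m}$ as $n\to\infty$. For $n>m$, (6) gives

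$$Y_{n-1}=Y_n+R_nv_n,\qquad R_n=\operatorname{Re}\big(Z_ne^{ik_n\cdot X_{t_n}}\big).$$

Let $G_n=v_n\cdot(W_{t_{n-1}}-W_{t_n})$, which has law $N(0,\tau_n)$. The pair $(Y_n-G_nv_n,\,R_n)$ is a function of $X_{t_n}$, the increments of $k_n\cdot W$ on $I_n$, and the increments of $W$ after $t_{n-1}$. It is therefore independent of $G_n$.

Shifting $N(0,\tau)$ by $r$ changes it by at most $|r|/\sqrt\tau$ in total variation. Conditioning on the pair and using (10), we get

$$d_{\rm TV}(Y_{n-1},Y_n)\le E|R_n|/\sqrt{\tau_n}\le2^{-(1-\rho)n}.$$

Sum over $n>m$. Total variation is lower semicontinuous under convergence in law, so

$$d_{\rm TV}(X_{t_m},\,y+W_{t_m})\le\varepsilon_m:=\sum_{n>m}2^{-(1-\rho)n}.$$

Thus, for any two weak solutions, the laws of $X_{t_m}$ are within $2\varepsilon_m$ of each other. The drift is Lipschitz in space after time $t_m$. Hence the process

$$\big(X_{t\vee t_m},\ W_{t\vee t_m}-W_{t_m}\big)_{0\le t\le1}$$

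is a fixed Borel function of $X_{t_m}$ and the Brownian increments after $t_m$, and these increments are independent of $X_{t_m}$. Its laws under the two solutions are therefore also within $2\varepsilon_m$ in total variation. As $m\to\infty$, this process converges uniformly to $(X,W)$, and $\varepsilon_m\to0$ because $\rho<1$. So the two laws of $(X,W)$ coincide. The same argument applies on any interval $[0,\varepsilon]$. ∎

This completes the proof of Theorem 1.

## 6. Other noises

The results of [HR] for non-Brownian noise need no further estimate.

**Theorem 3.** *Let $\alpha<1/2$ and $\theta=0$. The field of Section 2 is smooth for $t>0$ and surely satisfies $\sup_t\|u(t,\cdot)\|_{C^\alpha}\le2$. Let $\frac1{2(1-\alpha)}<\beta\le1$.*

*(i) For every $w\in C^\beta([0,1];\mathbb R^2)$ and all large $n$,*

$$\lim_{\delta\to0}\ \sup_{x\ne\tilde x}\ \limsup_{m\to\infty}\ \mathbb U\big(|\Phi_{m,n}(x)-\Phi_{m,n}(\tilde x)|<\delta\big)=0.$$

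*The field of Theorem 1 has the same property whenever $\beta>1/(2+\rho)$.*

*(ii) If $\alpha\ge0$, then conclusions (a) and (b) of Theorem 1 hold for every $y$ and every independent noise whose paths are almost surely in $C^\beta$.*

*Proof.* The sure bound is (4), and all the paths in question are admissible by (2). For $m\ge n\ge n_0(w)$, Lemma 2 and Markov's inequality bound the probability in (i) by

$$p^{-1}\,\delta^{1/2}\,2^n\big(3+2^{-m}|x-\tilde x|^{-1/2}\big).$$

This proves (i). Part (ii) was proved in Section 4. ∎

Since $\frac{1+\rho/8}{2+\rho/2}>\frac1{2+\rho}$, part (i) contains both explosive separation statements of [HR, Theorem 1.9]. Part (ii) with a deterministic noise gives [HR, Corollary 1.10].

Part (ii) also applies to fractional Brownian motion with Hurst parameter $H$ whenever $0\le\alpha<1-\frac1{2H}$. This gives [HR, Corollary 1.11]. For the second item of that corollary, choose between $X$ and $\tilde X$ with an independent fair coin. The result is a weak solution whose conditional law given $W$ is almost surely not a point mass on any interval $[0,\varepsilon]$.
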